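\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Best $m$-term approximation via an extremal problem]{Best $m$-term trigonometric approximation in weighted Wiener spaces via an extremal problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
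We give a short deterministic proof of the bounds of Moeller, Stasyuk and T.~Ullrich for the best $m$-term trigonometric widths of weighted Wiener spaces in $L_q$, $2\le q\le\infty$. It covers their full range of parameters, including the quasi-Banach case and the sharp univariate bound in the uniform norm. The approximants come from a finite-dimensional minimization problem, and their sparsity follows from the second derivative test. No result from probability, discrepancy theory or sparse approximation is used.
\end{abstract}

\maketitle

\section{Introduction}

Best $m$-term trigonometric approximation in the uniform norm controls the error of non-linear sampling recovery, as shown by Jahn, T.~Ullrich and Voigtlaender \cite{JUV}. This has drawn attention to the weighted Wiener spaces $S^r_\theta\ca$, see Definition \ref{def:space}. Their isotropic relatives were treated by DeVore and Temlyakov \cite{DT}. For more general weights we refer to Shidlich \cite{Sh}, and for Gelfand numbers to Moeller \cite{Mo23,Mo26}.

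Our subject is the main theorem of Moeller, Stasyuk and T.~Ullrich \cite[Theorem 4.1]{MSU}, restated below as Theorem \ref{main}. For $0<\theta\le\infty$ and $r>(1-1/\theta)_+$ it gives
\[
\sigma_m(S^r_\theta\ca)_{L_q}\asymp m^{-(r+\frac1\theta-\frac12)}\log^*(m)^{(d-1)r},\qquad 2\le q\le\infty,
\]
except that the upper bound has a further factor $\log^*(m)^{1/2}$ when $q=\infty$ and $d>1$.

The difficulty lies in approximating a single trigonometric polynomial $g$ of degree $N$. In \cite{MSU} this step is taken from \cite[Theorems 4.4, 4.5]{MSU24}. The proof there combines Stechkin's lemma, the random coefficients of Makovoz \cite{Ma}, a concentration inequality, a passage from tails to moments and a Nikol'skii inequality. In $L_\infty$ it loses a factor $\log^*(N)^{1/2}$, which is too much for $d=1$. For that case the reader of \cite{MSU} is referred to \cite{Mo23}. The loss is avoided by the stronger estimate
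\begin{equation}\label{DTineq}
\sigma_m(g)_{L_\infty}\lesssim m^{-1/2}\log^*(N^d/m)^{1/2}\,\|g\|_{\ca_1},
\end{equation}
which DeVore and Temlyakov \cite{DT} deduced from a geometric theorem of Gluskin \cite{Gl}. Other routes to estimates of this kind use decomposition theorems, see Belinskii \cite{Be}, or Spencer's discrepancy theorem \cite{Sp}, see Reis and Rothvoss \cite{RR}.

We replace all of these tools by Lemma \ref{extremal}. It minimizes an exponential moment of the error plus a concave penalty on the coefficients, subject to a bound for the error on a finite set. By the second derivative test, the number of small non-zero coefficients of the minimizer is at most four times the number of points where the bound is attained. This gives both the $L_q$ estimate and \eqref{DTineq}, directly for all quasi-norms $\|\cdot\|_{\ca_p}$ with $p\le1$. The theorem then follows from one summation, which is the same for all $d$, $q$ and $\theta$. Apart from calculus and linear algebra, we need only H\"older's inequality, Parseval's identity and Bernstein's inequality for the derivative of a trigonometric polynomial.

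The ingredients of Lemma \ref{extremal} have precedents. Lovett and Meka \cite{LM} prove Spencer's theorem by a walk that freezes tight constraints. Levy, Ramadas and Rothvoss \cite{LRR}, whose argument is closest to ours, and Pesenti and Vladu \cite{PV} steer such a walk along directions in which a potential has small second derivative. We use this idea only once, at a minimizer, so there is no walk to analyze and no rounding to iterate. Our penalty is the minimax concave penalty of Zhang \cite{Zh}. Chen, Xu and Ye \cite{CXY} used second order conditions to exclude small non-zero coefficients in penalized least squares, and second variations serve for sparsification in a different setting in Friedland \cite{Fr}. The ordering of the frequencies and the allocation of about $m/j^2$ terms to the $j$-th block appear in \cite{MSU}. Our contribution is the proof; the estimates in Theorem \ref{main} and Lemma \ref{poly} are known.

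\medskip
\noindent{\bf Notation.} We write $\tor=\re/\zz$, $e_\bk(\bx)=\exp(2\pi\mathrm{i}\bk\bx)$ and $\hat f(\bk)=\int_{\tor^d}f\,\overline{e_\bk}\,\dd\bx$. The span of the $e_\bk$ with $\bk\in\zz^d\cap[-N,N]^d$ is $\mathcal T([-N,N]^d)$. Further, $a_+=\max\{a,0\}$ and $\log^*(t)=\max\{\log_2t,1\}$, and $\#A$ is the cardinality of $A$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the fixed parameters $d,r,\theta,p,q,\eta$.

\section{Weighted Wiener spaces and their widths}

\begin{defi}[Weighted Wiener space]\label{def:space}
Put $\omega(\bk)=\prod_{i=1}^d(1+|k_i|)$. For $r\ge0$ and $0<\theta\le\infty$, the space $S^r_\theta\ca$ consists of all $f\in L_1(\tor^d)$ with
\[
\|f\|_{S^r_\theta\ca}:=\big\|\big(\omega(\bk)^r\hat f(\bk)\big)_{\bk\in\zz^d}\big\|_{\ell_\theta}<\infty .
\]
We abbreviate $\ca_\theta:=S^0_\theta\ca$.
\end{defi}

\begin{defi}[Best $m$-term width]
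For real $t>0$, let $\Sigma_t$ be the set of trigonometric polynomials with at most $t$ non-zero coefficients. In particular, $\Sigma_t=\{0\}$ for $t<1$. For function spaces $\mathcal F\hookrightarrow E$ we set
\[
\sigma_m(f)_E:=\inf_{P\in\Sigma_m}\|f-P\|_E,\qquad
\sigma_m(\mathcal F)_E:=\sup_{\|f\|_{\mathcal F}\le1}\sigma_m(f)_E .
\]
\end{defi}

Enumerate $\zz^d=\{\bk_1,\bk_2,\dots\}$ so that $\omega_n:=\omega(\bk_n)$ is non-decreasing. We use the two standard facts
\begin{equation}\label{weights}
\omega_n\asymp n\log^*(n)^{-(d-1)}\qquad\text{and}\qquad\bk_n\in[-n,n]^d .
\end{equation}
For the first, let $H_d(t)=\#\{\bk\in\zz^d:\omega(\bk)\le t\}$. For $t\ge1$ we have $H_1(t)=2\lfloor t\rfloor-1$ and $H_d(t)=\sum_{1+|l|\le t}H_{d-1}\big(t/(1+|l|)\big)$, so $H_d(t)\asymp t\log^*(t)^{d-1}$ by induction. Now use $H_d(\omega_n-1)<n\le H_d(\omega_n)$. The second fact holds because the points $(l,0,\dots,0)$ with $0\le l<\|\bk_n\|_{\ell_\infty}$ all precede $\bk_n$.

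\section{Best $m$-term approximation widths in $L_q$ and $L_\infty$}

\begin{theorem}[{\cite[Theorem 4.1]{MSU}}]\label{main}
Let $0<\theta\le\infty$ and $r>(1-1/\theta)_+$. If $2\le q<\infty$, or if $q=\infty$ and $d=1$, then
\[
\sigma_m(S^r_\theta\ca)_{L_q}\asymp m^{-(r+\frac1\theta-\frac12)}\log^*(m)^{(d-1)r}.
\]
If $d>1$, then
\[
m^{-(r+\frac1\theta-\frac12)}\log^*(m)^{(d-1)r}\lesssim\sigma_m(S^r_\theta\ca)_{L_\infty}
\lesssim m^{-(r+\frac1\theta-\frac12)}\log^*(m)^{(d-1)r+\frac12}.
\]
\end{theorem}

We prepare the proof with two lemmas. The first contains the idea, and the second chooses its parameters.

\begin{lem}\label{extremal}
Let $0<p\le1$ and $t,\beta,\lambda>0$. Let $\nu$ be a Borel probability measure on $\tor^d$, and let $X\subset\tor^d$ be finite, possibly empty. Every trigonometric polynomial $g$ with $\|g\|_{\ca_p}^p=t$ can be written as $g=P+h$, where $P$ and $h$ use only frequencies of $g$, and
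\begin{itemize}
\item[(i)] $\int\cosh(\beta|h|)\,\dd\nu\le\exp(2\beta^2t)$,
\item[(ii)] $|h|\le\lambda$ on $X$,
\item[(iii)] $P$ has at most $2t+4\,\#Z$ terms, where $Z=\{\bx\in X:|h(\bx)|=\lambda\}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $g=\sum_{i=1}^na_i\varphi_i$, where $a_i>0$ and the $\varphi_i$ are unimodular multiples of distinct exponentials. For $\bc\in\re^n$ put $P_\bc=\sum_ic_i\varphi_i$. Consider
\[
F(\bc)=\frac1{\beta^2}\ln\int\cosh\big(\beta|g-P_\bc|\big)\,\dd\nu+\sum_{i=1}^n\psi(c_i),
\qquad\psi(s)=1-(1-s)_+^2,
\]
on the compact set
\[
K=\big\{\bc\in[0,1+\max_ia_i]^n:\ |g-P_\bc|\le\lambda\text{ on }X\big\},
\]
which contains $\ba=(a_i)_i$. Let $\bc$ be a minimizer, and put $P=P_\bc$ and $h=g-P$. Then (ii) holds.

Both terms of $F$ are non-negative on $K$. Since $\psi(s)\le2\min\{s,1\}\le2s^p$, we have $F(\bc)\le F(\ba)\le2t$. This proves (i). As $\psi=1$ on $[1,\infty)$, it also shows that $c_i\ge1$ for at most $2t$ indices. It remains to prove that $J=\{i:0<c_i<1\}$ has at most $4\,\#Z$ elements.

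Let $Y$ be the space of all $\by\in\re^n$ that are supported in $J$ and satisfy $P_\by=0$ on $Z$. Each point of $Z$ imposes two real linear equations, so
\begin{equation}\label{dim}
\dim Y\ge\#J-2\,\#Z .
\end{equation}
Let $\by\in Y$ be a unit vector. Then $\bc+s\by\in K$ for all real $s$ near $0$. Indeed, the coordinates in $J$ stay in $(0,1)$, the error does not change on $Z$, and the constraints on $X\setminus Z$ are strict.

The function $z\mapsto\cosh|z|$ is smooth on $\C=\re^2$, being a power series in $|z|^2$. Its Hessian has the eigenvalues $\cosh|z|$ and $\sinh|z|/|z|$ (read as $1$ at $z=0$), and both are at most $\cosh|z|$. Moreover, $(\ln I)''\le I''/I$ for every positive smooth function $I$, and $\psi''=-2$ on $(0,1)$. The second derivative test therefore gives
\[
0\le\frac{\dd^2}{\dd s^2}F(\bc+s\by)\Big|_{s=0}\le\int|P_\by|^2\,\dd\mu-2,
\qquad\text{where}\quad
\dd\mu=\frac{\cosh(\beta|h|)\,\dd\nu}{\int\cosh(\beta|h|)\,\dd\nu}.
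\]
Now let $\by$ run through an orthonormal basis of $Y$. By Bessel's inequality in $\C^J$ we have $\sum_\by|P_\by(\bx)|^2\le\sum_{i\in J}|\varphi_i(\bx)|^2=\#J$ for every $\bx$. Since $\mu$ is a probability measure, summation yields $2\dim Y\le\#J$. Together with \eqref{dim} this gives $\#J\le4\,\#Z$.
\end{proof}

\begin{lem}\label{poly}
Let $0<p\le1$ and $2\le q\le\infty$. For every $N\in\N$, $g\in\mathcal T([-N,N]^d)$ and real $t>0$ there is $P\in\Sigma_{6t}$ with
\[
\|g-P\|_{L_q}\lesssim t^{\frac12-\frac1p}\,\|g\|_{\ca_p}\cdot
\begin{cases}
1,&q<\infty,\\
\log^*(N^d/t)^{1/2},&q=\infty.
\end{cases}
\]
\end{lem}

\begin{proof}
By homogeneity we may assume $\|g\|_{\ca_p}^p=t$, so that $t^{1/2-1/p}\|g\|_{\ca_p}=\sqrt t$. We apply Lemma \ref{extremal}.

For $q<\infty$ take the Lebesgue measure, $X=\emptyset$, $\beta=t^{-1/2}$ and any $\lambda$. Then $P\in\Sigma_{2t}$ by (iii). Since $s^q\lesssim\cosh s$ for $s\ge0$, (i) gives $\|h\|_{L_q}\lesssim\sqrt t$.

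For $q=\infty$ put $M=7dN$, and let $\nu$ be the uniform distribution on the grid $X=\{0,\frac1M,\dots,\frac{M-1}M\}^d$. Take
\[
b=\log^*(2M^d/t),\qquad\beta=\sqrt{b/t},\qquad\lambda=3\sqrt{bt}.
\]
On $Z$ we have $\cosh(\beta|h|)\ge e^{3b}/2$, while the integral in (i) is at most $e^{2b}$. Hence $\#Z\le2M^de^{-b}\le t$, and $P\in\Sigma_{6t}$ by (iii). Every point of $\tor^d$ is within $1/(2M)$ of a grid point in each coordinate. So (ii) and Bernstein's inequality $\|\partial_ih\|_{L_\infty}\le2\pi N\|h\|_{L_\infty}$, valid for $h\in\mathcal T([-N,N]^d)$, give
\[
\|h\|_{L_\infty}\le\lambda+\tfrac\pi7\|h\|_{L_\infty}.
\]
Thus $\|h\|_{L_\infty}\le2\lambda\lesssim\sqrt t\,\log^*(N^d/t)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $p=\min\{\theta,1\}$ and $\gamma=r+\frac1\theta-\frac1p$. The assumption on $r$ says that $\gamma>0$. Let $m\in\N$ and $\|f\|_{S^r_\theta\ca}\le1$, and set
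\[
f_0=\sum_{n\le m}\hat f(\bk_n)e_{\bk_n},\qquad
f_j=\sum_{2^{j-1}m<n\le2^jm}\hat f(\bk_n)e_{\bk_n},\quad j\ge1 .
\]
For $j\ge1$, H\"older's inequality and \eqref{weights} give
\begin{equation}\label{block}
\|f_j\|_{\ca_p}\le(2^jm)^{\frac1p-\frac1\theta}\,\omega_{2^{j-1}m}^{-r}
\lesssim(2^jm)^{-\gamma}\big(j\log^*(m)\big)^{(d-1)r}.
\end{equation}
Since $\|\cdot\|_{L_\infty}\le\|\cdot\|_{\ca_p}$, the series $f=\sum_{j\ge0}f_j$ converges in $L_\infty$.

By \eqref{weights} we can apply Lemma \ref{poly} to $f_j$, $j\ge1$, with $N=2^jm$ and $t=m/j^2$. Call the resulting polynomial $P_j$. Then $f_0+\sum_{j\ge1}P_j$ has at most $m+6m\sum_jj^{-2}\le11m$ terms. Moreover,
\[
\log^*(N^d/t)=\log^*(j^22^{jd}m^{d-1})\lesssim j\log^*(m^{d-1}).
\]
Put $\kappa_m=1$ for $q<\infty$ and $\kappa_m=\log^*(m^{d-1})^{1/2}$ for $q=\infty$. By \eqref{block},
\begin{align*}
\sigma_{11m}(f)_{L_q}\le\sum_{j\ge1}\|f_j-P_j\|_{L_q}
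&\lesssim\kappa_m\sum_{j\ge1}j^{\frac12}\,(m/j^2)^{\frac12-\frac1p}\,\|f_j\|_{\ca_p}\\
&\lesssim\kappa_m\,m^{-(r+\frac1\theta-\frac12)}\log^*(m)^{(d-1)r}\sum_{j\ge1}j^{\frac2p+(d-1)r}\,2^{-\gamma j}.
\end{align*}
The last series converges. We have $\kappa_m=1$ if $q<\infty$ or $d=1$, and $\kappa_m\lesssim\log^*(m)^{1/2}$ otherwise. As $\sigma_m$ is non-increasing in $m$, all upper bounds follow.

For the lower bounds take $f=\sum_{n\le2m}e_{\bk_n}$, so that $\|f\|_{S^r_\theta\ca}\le(2m)^{1/\theta}\omega_{2m}^r$. Every $P\in\Sigma_m$ misses at least $m$ frequencies of $f$. Hence $\|f-P\|_{L_q}\ge\|f-P\|_{L_2}\ge\sqrt m$ by Parseval's identity, and \eqref{weights} gives
\[
\sigma_m(S^r_\theta\ca)_{L_q}\ge\sqrt m\,(2m)^{-1/\theta}\,\omega_{2m}^{-r}
\gtrsim m^{-(r+\frac1\theta-\frac12)}\log^*(m)^{(d-1)r}.\qedhere
\]
\end{proof}

\begin{rem}
The same blocks give the companion result \cite[Theorem 4.5]{MSU}. It states that, for $0<\theta,\eta\le\infty$ and $r>(1/\eta-1/\theta)_+$,
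\[
\sigma_m(S^r_\theta\ca)_{\ca_\eta}\asymp m^{\frac1\eta-\frac1\theta-r}\log^*(m)^{(d-1)r}.
\]
Indeed, \eqref{block} also holds with $p=\min\{\theta,\eta\}$ and $\gamma=r+\frac1\theta-\frac1p>0$. Hence $B:=\|f-f_0\|_{\ca_p}\lesssim m^{-\gamma}\log^*(m)^{(d-1)r}$. After the $m$ largest coefficients of $f-f_0$ are removed, the others have modulus at most $m^{-1/p}B$ and $\ell_p$-(quasi-)norm at most $B$. Therefore $\sigma_{2m}(f)_{\ca_\eta}\le m^{1/\eta-1/p}B$, which is the upper bound. The lower bound follows as above, with $m^{1/\eta}$ in place of $\sqrt m$.
\end{rem}

\end{document}
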